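\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\begin{document}

\title{SOME FORMULAS FOR $\pi$ WITHOUT DETERMINANTS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Almkvist, Krattenthaler and Petersson showed that for every $k\ge1$ there is an
expansion $\pi=\sum_{n\ge0}S_k(n)\big/\binom{8kn}{4kn}(-4)^{kn}$, where $S_k$ is
a rational polynomial of degree $4k$ obtained from a system of linear equations.
They evaluated a large determinant to show that the system is nonsingular. We
prove this by counting the zeros of one polynomial. A telescoping sum then gives
$S_k$ explicitly and shows that its degree is exactly $4k$.
\end{abstract}

\section{Introduction}

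Gosper's series
\[
\pi=\sum_{n=0}^\infty\frac{50n-6}{\binom{3n}{n}2^n}
\]
led Almkvist, Krattenthaler and Petersson \cite{AKP} to the infinite family
\begin{equation}\label{eq:pi}
\pi=\sum_{n=0}^\infty\frac{S_k(n)}{\binom{8kn}{4kn}(-4)^{kn}},
\qquad S_k\in\mathbb Q[n],\quad \deg S_k=4k.
\end{equation}
By means of the beta integral they reduced \eqref{eq:pi} to a system of
$16k^2+8k$ linear equations in as many unknowns. The larger part of their paper
proves that this system is nonsingular. Its determinant is generalized twice, by
introducing parameters, and both generalizations are evaluated by identification
of factors. Krattenthaler gives a second account of this argument in
\cite[Secs.~3 and 4]{Kr}. The beta integral has since produced many related
series, see for instance \cite{GG,Ha,Sun}, but we know of no other proof of
\eqref{eq:pi} for general $k$.

We show that no determinant is needed. If the unknown rational function of
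\cite{AKP} is expanded in a power series, the system turns into a chain of $4k$
first order relations between polynomials of degree at most $4k$. In the
homogeneous case each relation contributes a new zero, and the last polynomial
ends up with too many. This argument (Steps~1 and~2 in Section~\ref{sec:proof})
replaces the whole determinant calculation. Nonsingularity alone gives only
$\deg S_k\le4k$, so we go on to compute $S_k$ and to show that its coefficient of
$n^{4k}$ is not zero (Steps~3 and~4).

The reduction in Section~\ref{sec:setup} is that of \cite{AKP}; we include its
short proof, and use no result of that paper. The remaining tools are classical.
Following zeros along shifts is familiar from Gosper's summation algorithm
\cite{Go}. Expansion in a factorial basis adapted to a recurrence is treated
systematically in \cite{APR,Pe}. The divisibility argument in Step~4 is the usual
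one for showing that harmonic sums are not integers, due to K\"ursch\'ak.

\section{Setting up the equations}\label{sec:setup}

Fix $k\ge1$ and put
\[
p=4k,\quad a=(-4)^k,\quad N=p(p+1),\quad Q=z^p-a,\quad
g(z)=\frac{2(3-2z)}{z^2-2z+2}.
\]
Since $z^2-2z+2$ divides $z^4+4$, which divides $Q$, the product $Qg$ is a
polynomial of degree $p-1$.

We shall use the expansions
\begin{equation}\label{eq:binom}
\frac{v^j}{(1-v)^{d+1}}=\sum_{n=0}^\infty\binom{n+d-j}{d}v^n,
\qquad 0\le j\le d.
\end{equation}
By a count of dimensions they show that the functions $A(v)/(1-v)^{d+1}$ are
precisely the series $\sum_{n\ge0}\phi(n)v^n$, where $A$ and $\phi$ range over
the polynomials of degree at most $d$.

The Ansatz of \cite{AKP} consists of two polynomials with unknown coefficients,
\begin{equation}\label{eq:ansatz}
R(z)=\sum_{j=1}^{N-1}u_jz^j,\qquad S(n)=\sum_{j=0}^{p}u_{N+j}n^j
\end{equation}
($R$ is called $\check R$ there). By \eqref{eq:binom}, the formula
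\begin{equation}\label{eq:P}
\frac{P(z)}{Q^{p+2}}=\sum_{n=0}^\infty(2pn+1)S(n)\frac{z^{pn}}{a^n}
\end{equation}
defines a polynomial $P$ of degree at most $N$, which depends linearly on
$S$.\footnote{The factor $2pn+1=8kn+1$ is the one prescribed by the beta integral
and by \cite[(1.1)--(1.3)]{AKP}. In Section~4 of the arXiv version of \cite{AKP}
it appears as $4kn+1$.} The equation to be solved is
\begin{equation}\label{eq:diff}
-(1-4z)QR'+\bigl(2Q+N(1-4z)z^{p-1}\bigr)R-P+Q^{p+2}g=0.
\end{equation}
Its left-hand side is a polynomial of degree at most $N+p-1$. Equating the
coefficients to zero gives $N+p$ linear equations over $\mathbb Q$ in the $N+p$
unknowns $u_j$. We call them \emph{the system}. The associated homogeneous system
arises when $g$ is replaced by $0$.

Put $F=R/Q^{p+1}$, so that $F(0)=0$. After division by $Q^{p+2}$,
equation \eqref{eq:diff} reads
\begin{equation}\label{eq:F}
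2F-(1-4z)F'+g=\sum_{n=0}^\infty(2pn+1)S(n)\frac{z^{pn}}{a^n}.
\end{equation}

\begin{lemma}\label{L}
If $(R,S)$ solves the system, then
$\pi=\sum_{n\ge0}S(n)\big/\binom{2pn}{pn}a^n$.
\end{lemma}

\begin{proof}
Set $z=x(1-x)$. Since $1-4z=(2x-1)^2$, the left-hand side of \eqref{eq:F} becomes
\[
\frac{d}{dx}\Bigl((2x-1)F\bigl(x(1-x)\bigr)\Bigr)
+\frac2{1+x^2}+\frac2{1+(1-x)^2}.
\]
Its integral over $[0,1]$ is $2F(0)+\pi=\pi$. The right-hand side converges
uniformly for $0\le z\le1/4$, and we integrate it term by term, using
$(2m+1)\int_0^1x^m(1-x)^m\,dx=1\big/\binom{2m}{m}$ with $m=pn$.
\end{proof}

\section{The polynomials $S_k$}

Here is the main theorem of \cite{AKP}, with the uniqueness of the solution and
the exactness of the degree spelled out.

\begin{theorem}\label{T}
For every $k\ge1$ the system given by \eqref{eq:ansatz}--\eqref{eq:diff} is
nonsingular. The polynomial $S=S_k$ in its unique solution has rational
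coefficients and degree exactly $4k$, and
\[
\pi=\sum_{n=0}^\infty\frac{S_k(n)}{\binom{8kn}{4kn}(-4)^{kn}}.
\]
\end{theorem}

The proof also yields a formula for $S_k$. Define integers $c_j$ by
\[
C(y)=\sum_{j=0}^\infty c_jy^j=\frac{1-5y}{1-6y+25y^2}
=1+y-19y^2-139y^3-359y^4+\cdots,
\]
and let
\[
\sigma_k=\sum_{j=0}^{4k-1}\frac{(-1)^jc_j}{2j+1},\qquad
e_j(t)=\prod_{\ell=1}^{j}\frac{2t+1-2\ell}{2\ell+1},
\]
with $e_0=1$. We shall see in Step~3 that $S_k(n)=\sum_{j=0}^{4k}s_j\,e_j(4kn)$,
where
\begin{equation}\label{eq:closed}
\sum_{j=0}^{4k}s_jy^j=16\left(\frac{(1+y)^{4k}}{(-1024)^k}-y^{4k}\right)
\Biggl((8k+1)\sigma_k+\sum_{j=0}^\infty c_{4k+j}\,y^j\Biggr),
\end{equation}
and in Step~4 that
\begin{equation}\label{eq:top}
s_{4k}=16\bigl((-1024)^{-k}-1\bigr)(8k+1)\sigma_k.
\end{equation}

\begin{remark}
It is observed in \cite{AKP}, and left unexplained, that the least common
denominator $r(k)$ of the coefficients of $S_k$ is tiny compared with the
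determinant of the system. Our formulas account for this. Let
$L_k=\operatorname{lcm}(1,3,\dots,8k-1)$. By \eqref{eq:closed} all the numbers
$2^{10k-4}L_ks_j$ are integers, and by \eqref{eq:top} the last one is a multiple
of $8k+1$. Since $(2j+1)!!\,e_j$ has integer coefficients,
\[
r(k)\quad\text{divides}\quad 2^{10k-4}\,(8k-1)!!\;L_k.
\]
For $k=1$ and $k=2$ the odd part of this bound is $3^25^27^2$ and
$3^65^37^211^213^2$, respectively. These are exactly the values of $r(1)$ and
$r(2)$ tabulated in \cite{AKP}.
\end{remark}

\begin{example}
For $k=1$ we have $\sigma_1=1756/105$, and \eqref{eq:closed} gives
\[
2240\,(s_0,\dots,s_4)=(7297,\,-17047,\,-732693,\,-5007697,\,-5399700).
\]
Expanding in powers of $n$ we recover the first example of \cite{AKP},
\begin{multline*}
105^2S_1(n)=-89286+3875948n-34970134n^2\\
+110202472n^3-115193600n^4.
\end{multline*}
\end{example}

\begin{example}
For $k=2$ we have $\sigma_2=-153239144/45045$. By \eqref{eq:top} the leading
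coefficient of $S_2$ is
\[
\frac{16^8s_8}{17!!}=\frac{10530503748472012800}{3^65^37^211^213^2},
\]
again in agreement with \cite{AKP}.
\end{example}

\section{Proof of the Theorem}\label{sec:proof}

\noindent{\it Step 1. A chain of first order relations.}
Let $(R,S)$ solve the system. Since $\deg R<p(p+1)$, sorting the exponents
modulo $p$ gives $R=\sum_{r=0}^{p-1}z^rR_r(z^p/a)$ with $\deg R_r\le p$. Apply
\eqref{eq:binom} with $v=z^p/a$ and $d=p$. We obtain polynomials
$f_0,\dots,f_{p-1}$ of degree at most $p$ such that, for $t=pn+r$ with $n\ge0$
and $0\le r<p$,
\[
\text{the coefficient of $z^t$ in $F$ is }a^{-n}f_r(t).
\]
This remains true for $r=p$ if we define $f_p=f_0/a$. Moreover $f_0(0)=F(0)=0$.

Likewise, since $Qg$ is a polynomial of degree $p-1$, we may write
\begin{equation}\label{eq:g}
(1-z^p/a)\,g(z)=\sum_{r=0}^{p-1}g_rz^r,
\end{equation}
and then the coefficient of $z^{pn+r}$ in $g$ is $a^{-n}g_r$. Comparing the
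coefficients of $z^t$ in \eqref{eq:F}, we find
\begin{equation}\label{eq:chain}
(4t+2)f_r(t)-(t+1)f_{r+1}(t+1)+g_r=
\begin{cases}(2t+1)S(t/p),&r=0,\\ 0,&1\le r<p.\end{cases}
\end{equation}
Each of these relations holds for infinitely many $t$, and is therefore an
identity of polynomials. For a solution of the homogeneous system the same
relations hold with all $g_r$ replaced by $0$.

\medskip
\noindent{\it Step 2. The system is nonsingular.}
Take a solution of the homogeneous system. Putting $t=-\frac12$ in
\eqref{eq:chain} shows that $f_1,\dots,f_p$ all vanish at $\frac12$. For
$1\le r<p$, relation \eqref{eq:chain} also shows that if $t>0$ is a zero of
$f_r$, then $t+1$ is a zero of $f_{r+1}$. By induction, $f_r$ vanishes at
$\frac12,\frac32,\dots,r-\frac12$ for $1\le r\le p$. Hence $f_p=f_0/a$ has the
$p+1$ zeros
\[
0,\ \tfrac12,\ \tfrac32,\ \dots,\ p-\tfrac12 .
\]
Its degree is at most $p$, so $f_p=f_0=0$. Now \eqref{eq:chain}, for
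$r=p-1,\dots,1,0$ in this order, gives $f_{p-1}=\dots=f_1=0$ and $S=0$. Thus
$F=0$, and so $R=0$.

The system is square and has rational coefficients. It therefore has exactly one
solution $(R,S_k)$, and this solution is rational. By Lemma~\ref{L}, the series
formed with $S_k$ sums to $\pi$. Only the assertion about the degree remains.

\medskip
\noindent{\it Step 3. Computation of $S_k$.}
From now on the $f_r$ belong to the solution $(R,S_k)$. Both the $e_j$ and the
polynomials
\[
E_j(t)=\prod_{\ell=0}^{j-1}\frac{2t+1-2\ell}{2\ell+1},\qquad j\ge0,
\]
form bases of $\mathbb Q[t]$, since $\deg e_j=\deg E_j=j$. From the definitions,
$E_0=1$ and $e_j(t+1)=E_j(t)/(2j+1)$, and
\begin{equation}\label{eq:basis}
(2t+1)e_j(t)=E_{j+1}(t),\qquad (2t+2)e_j(t+1)=E_j(t)+E_{j+1}(t).
\end{equation}
Let $X_r(y)$ and $Y(y)=\sum_{j=0}^ps_jy^j$ be the images of $f_r(t)$ and
$S_k(t/p)$ under the linear map $e_j\mapsto y^j$. Apply the linear map
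$E_j\mapsto y^j$ to \eqref{eq:chain} and divide by $y$. In view of
\eqref{eq:basis}, the result is
\[
2(X_r-wX_{r+1})+\frac{g_r}{y}=
\begin{cases}Y,&r=0,\\0,&1\le r<p,\end{cases}
\qquad\text{where } w=\frac{1+y}{4y}.
\]
Multiply by $w^r$ and sum over $r$. The sum telescopes, and $X_p=X_0/a$ together
with \eqref{eq:g} gives $Y=(1-w^p/a)\bigl(2X_0+g(w)/y\bigr)$. Since
\[
3-2w=\frac{5y-1}{2y},\qquad w^2-2w+2=\frac{1-6y+25y^2}{16y^2},
\]
we have $g(w)/y=-16C(y)$. Hence
\begin{equation}\label{eq:Y}
Y=2\,(1-w^p/a)\,(X_0-8C).
\end{equation}

Write $X_0=\sum_{j=0}^px_jy^j$. The factor $1-w^p/a$ has a pole of order $p$ at
$y=0$, whereas $Y$ is a polynomial. This forces $x_j=8c_j$ for $j<p$. As
$e_j(0)=(-1)^j/(2j+1)$ and $p$ is even, the condition $f_0(0)=0$ then gives
\begin{equation}\label{eq:xp}
x_p=-8(2p+1)\sigma_k.
\end{equation}
Substituting these values into \eqref{eq:Y}, and using $4^pa=(-1024)^k$, we
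obtain \eqref{eq:closed}.

\medskip
\noindent{\it Step 4. The degree is exactly $4k$.}
Divide \eqref{eq:Y} by $y^p$ and let $y\to\infty$. Then $w\to1/4$ and $C(y)\to0$,
so $s_p=2\bigl(1-(-1024)^{-k}\bigr)x_p$. With \eqref{eq:xp} this is
\eqref{eq:top}. It thus suffices to show that $\sigma_k\ne0$.

We have $c_0=c_1=1$ and $c_j=6c_{j-1}-25c_{j-2}\equiv-c_{j-2}\pmod3$ for $j\ge2$,
so no $c_j$ is divisible by $3$. Let $3^h$ be the largest power of $3$ not
exceeding $8k-1$. Among the denominators $1,3,\dots,8k-1$ it is the only multiple
of $3^h$, because the next odd multiple is $3^{h+1}$. So exactly one term of
$\sigma_k$ has $3$-adic valuation $-h$, and all the others have larger valuation.
Therefore $\sigma_k\ne0$, and Theorem~\ref{T} is proved.\qed

\end{document}
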